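\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{proof}
\usepackage{fullpage}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\G}{\ensuremath{\mathcal{G}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\cas}[1]{[\![ #1 ]\!]}
\newcommand{\cf}{\vdash_0}
\newcommand{\Lr}[1]{\mathord{#1}\mathcal{L}}
\newcommand{\Rr}[1]{\mathord{#1}\mathcal{R}}
\newcommand{\id}{\mathit{id}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\cL}{\mathit{c}\mathcal{L}}
\newcommand{\defL}{\mathit{def}\mathcal{L}}
\newcommand{\defR}{\mathit{def}\mathcal{R}}
\newcommand{\IL}{\mathcal{IL}}
\newcommand{\CIR}{\mathcal{CIR}}
\newcommand{\parag}[1]{\smallskip\noindent{\em #1}\quad}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Cut-Elimination for the Logic \G}
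\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The logic \G\ of Gacek, Miller and Nadathur adds to
intuitionistic logic the $\nabla$-quantifier, nominal abstraction, and
stratified definitions that may be read inductively or co-inductively.
Its cut-elimination theorem was obtained by adapting a reducibility
argument for a smaller logic. We give a short, self-contained proof of
this theorem. The proof uses one forcing relation, built from cut-free
provability, in which each defined predicate denotes a fixed point in an
interval of sets. It needs no cut reductions, no reducibility
candidates, and no preliminary lemmas on weakening, renaming or
substitution in derivations. Its only induction on derivations is a
check that each rule is sound.
\end{abstract}

\begin{keyword}
cut-elimination \sep generic judgments \sep nominal abstraction \sep
induction and co-induction \sep forcing
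\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

This paper concerns the proof theory of logics that are used to reason
about relational specifications. Such logics have grown by stages.
Definitions were combined with induction over natural numbers
\cite{mcdowell00}, and later with general induction and co-induction in
the logic Linc$^-$ \cite{tiu08,tiu12}. The $\nabla$-quantifier was added
to treat binding \cite{miller05,tiu07}. Gacek, Miller and Nadathur
\cite{gacek11} brought these features together with nominal abstraction
in the logic \G, which underlies the Abella system \cite{abella14}.

The central result about \G\ is that every provable sequent has a proof
without $\cut$. The argument in \cite{gacek11} first shows that
derivations can be weakened, renamed and instantiated without an increase
in height. It then modifies the cut reductions of Linc$^-$ and appeals to
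Tiu and Momigliano's termination proof for these reductions, which uses
parametric reducibility in the style of Girard. Most of the work lies in
that termination proof.

We prove the same theorem, for the same calculus, without transforming
derivations. Following the semantic method of Maehara \cite{maehara91}
and Okada \cite{okada02}, we define a forcing relation for which every
rule, including $\cut$, is sound, and under which whatever is forced has
a cut-free proof. Tiu and Momigliano observed that it is not obvious how
to carry semantic methods over to $\nabla$ \cite{tiu12}. Three devices
make this possible and keep the argument short.

\parag{$(1)$ Substitutions that carry a renaming} Substitution in \G\ is
determined only up to a permutation of nominal constants. We make the
renaming part of the substitution. The resulting maps compose exactly,
and weakenings, permutations and substitutions all become arrows between
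contexts.

\parag{$(2)$ One clause for forcing} We use the continuation-passing form
of forcing due to Ilik \cite{ilik13}, taken over these arrows. Forcing is
then preserved along arrows by definition. Each connective, including
$\nabla$ and nominal abstraction, is described by its naive truth
condition.

\parag{$(3)$ Fixed points in an interval} For each predicate, the atoms
that are available as hypotheses form a subset of those that have
cut-free proofs. The unfolding rules ensure that the body of a definition
maps the interval between these two sets into itself, so we can take its
least or greatest fixed point there. The induction rule is then justified
by intersecting this fixed point with the invariant, and the co-induction
rule by taking a union.

\smallskip
Apart from basic facts about simply typed $\lambda$-terms, the only
result that we import is the Knaster--Tarski theorem.

Section~\ref{sec:logic} recalls \G. Sections~\ref{sec:worlds},
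\ref{sec:forcing} and~\ref{sec:definitions} develop the three devices in
turn. Section~\ref{sec:cut} proves soundness and deduces cut-elimination
and consistency. Section~\ref{sec:related} compares the argument with
earlier ones and identifies what it takes from them.

\section{The Logic \G}
\label{sec:logic}

\subsection{Terms, formulas and substitutions}

Terms are simply typed $\lambda$-terms modulo
$\alpha\beta\eta$-conversion. When we speak of what occurs in a term, we
refer to its normal form. Formulas are the terms of type $o$. This type
does not appear in the types of eigenvariables, nominal constants,
quantified variables, or the arguments of nonlogical constants and of
$\unrhd$. Formulas therefore have the forms
\[
p\,\vec t \;\mid\; s\unrhd t \;\mid\; \top \;\mid\; \bot \;\mid\;
A_1\land A_2 \;\mid\; A_1\lor A_2 \;\mid\; A_1\supset A_2 \;\mid\;
\forall x.E \;\mid\; \exists x.E \;\mid\; \nabla x.E,
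\]
where $s$, $t$ and $\vec t$ contain no predicates or logical symbols. The
{\em size} of a formula is the number of binary connectives and
quantifiers in it. Substitution does not change size.

The types that have {\em nominal constants} are those at which $\nabla$
may be used, and each has infinitely many. The set of nominal constants
in $t$ is written $\supp(t)$. A {\em permutation} is a type-preserving
bijection of the nominal constants that moves only finitely many of them.
We write $A\approx A'$ if $A'=A\pi$ for some permutation $\pi$. For
distinct nominal constants $\vec c$, the term $\lambda\vec c.t$ is formed
by turning these constants into bound variables. The {\em nominal
abstraction} $s\unrhd t$ {\em holds} if $s=\lambda\vec c.t$ for some such
$\vec c$, whose length is fixed by the types of $s$ and $t$.

A {\em signature} $\Sigma$ is a finite set of eigenvariables. A term is
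{\em over} $\Sigma$ if its free variables lie in $\Sigma$; it may contain
any nominal constants. For a substitution $\theta$, let $\supp(\theta)$
be the set of nominal constants in its range. Let $\Sigma\theta$ be
$\Sigma$ with the domain of $\theta$ removed and the free variables of
its range added. Ordinary substitution is written $A[\theta]$. {\em
Nominal capture avoiding} substitution is given by
\[
A\cas\theta=(A\pi)[\theta],\qquad\text{where $\pi$ is such that }
\supp(A\pi)\cap\supp(\theta)=\emptyset .
\]
It is applied to a multiset one formula at a time. Our arguments work for
any choice of the permutations $\pi$. A {\em solution} to $s\unrhd t$ is
a $\theta$ such that $(s\unrhd t)\cas\theta$ holds.

\subsection{Definitions and proof rules}

We fix a finite set of clauses
$\forall\vec x.\ p\,\vec x\triangleq B\,p\,\vec x$, at most one for each
predicate $p$. A clause may be marked as inductive or as co-inductive.
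Its {\em body} $B$ is a closed term that contains neither $p$ nor any
nominal constant. Each predicate has a natural number as its level, and
we assume of each clause that
\begin{enumerate}
\item[(S1)] in $B\,p\,\vec x$, the predicate $p$ does not occur in the
  antecedent of an implication;
\item[(S2)] every predicate in $B$ has a lower level than $p$.
\end{enumerate}
These properties follow from the two stratification conditions of
\cite{gacek11}, which are $\lvl(B\,p\,\vec x)\le\lvl(p)$ and
$\lvl(B\,(\lambda\vec x.\top)\,\vec x)<\lvl(p)$ respectively. Indeed, the
level of a formula there is at least that of each subformula, and the
level of an implication exceeds that of its antecedent.

\begin{figure}[t]
\small
\begin{gather*}
\infer[\id]{\Sigma:\Gamma,A\vdash A'}{A\approx A'}\qquad
\infer[\cut]{\Sigma:\Gamma,\Delta\vdash C}
  {\Sigma:\Gamma\vdash A & \Sigma:A,\Delta\vdash C}\qquad
\infer[\cL]{\Sigma:\Gamma,A\vdash C}{\Sigma:\Gamma,A,A\vdash C}
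\\[4pt]
\infer[\Lr\bot]{\Sigma:\Gamma,\bot\vdash C}{}\qquad
\infer[\Lr\lor]{\Sigma:\Gamma,A_1\lor A_2\vdash C}
  {\Sigma:\Gamma,A_1\vdash C & \Sigma:\Gamma,A_2\vdash C}\qquad
\infer[\Rr\lor]{\Sigma:\Gamma\vdash A_1\lor A_2}{\Sigma:\Gamma\vdash A_i}
\\[4pt]
\infer[\Rr\top]{\Sigma:\Gamma\vdash\top}{}\qquad
\infer[\Lr\land]{\Sigma:\Gamma,A_1\land A_2\vdash C}
  {\Sigma:\Gamma,A_i\vdash C}\qquad
\infer[\Rr\land]{\Sigma:\Gamma\vdash A_1\land A_2}
  {\Sigma:\Gamma\vdash A_1 & \Sigma:\Gamma\vdash A_2}
\\[4pt]
\infer[\Lr\supset]{\Sigma:\Gamma,A_1\supset A_2\vdash C}
  {\Sigma:\Gamma\vdash A_1 & \Sigma:\Gamma,A_2\vdash C}\qquad
\infer[\Rr\supset]{\Sigma:\Gamma\vdash A_1\supset A_2}
  {\Sigma:\Gamma,A_1\vdash A_2}
\\[4pt]
\infer[\Lr\forall]{\Sigma:\Gamma,\forall x.E\vdash C}
  {\Sigma:\Gamma,E[t/x]\vdash C}\qquad
\infer[\Lr\exists]{\Sigma:\Gamma,\exists x.E\vdash C}
  {\Sigma,h:\Gamma,E[h\,\vec c/x]\vdash C}\qquad
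\infer[\Lr\nabla]{\Sigma:\Gamma,\nabla x.E\vdash C}
  {\Sigma:\Gamma,E[a/x]\vdash C}
\\[4pt]
\infer[\Rr\forall]{\Sigma:\Gamma\vdash\forall x.E}
  {\Sigma,h:\Gamma\vdash E[h\,\vec c/x]}\qquad
\infer[\Rr\exists]{\Sigma:\Gamma\vdash\exists x.E}
  {\Sigma:\Gamma\vdash E[t/x]}\qquad
\infer[\Rr\nabla]{\Sigma:\Gamma\vdash\nabla x.E}
  {\Sigma:\Gamma\vdash E[a/x]}
\\[4pt]
\infer[\Lr\unrhd]{\Sigma:\Gamma,s\unrhd t\vdash C}
  {\{\Sigma\theta:\Gamma\cas\theta\vdash C\cas\theta \mid
    \text{$\theta$ is a solution to $s\unrhd t$}\}}\qquad
\infer[\Rr\unrhd]{\Sigma:\Gamma\vdash s\unrhd t}
  {\text{$s\unrhd t$ holds}}
\\[4pt]
\infer[\defL]{\Sigma:\Gamma,p\,\vec t\vdash C}
  {\Sigma:\Gamma,B\,p\,\vec t\vdash C}\qquad
\infer[\defR]{\Sigma:\Gamma\vdash p\,\vec t}
  {\Sigma:\Gamma\vdash B\,p\,\vec t}
\\[4pt]
\infer[\IL]{\Sigma:\Gamma,p\,\vec t\vdash C}
  {\vec x:B\,S\,\vec x\vdash S\,\vec x &
   \Sigma:\Gamma,S\,\vec t\vdash C}\qquad
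\infer[\CIR]{\Sigma:\Gamma\vdash p\,\vec t}
  {\Sigma:\Gamma\vdash S\,\vec t &
   \vec x:S\,\vec x\vdash B\,S\,\vec x}
\end{gather*}
In the quantifier rules, $t$ is a term over $\Sigma$, $h\notin\Sigma$,
$\vec c$ lists $\supp(E)$, and $a$ is a nominal constant not in
$\supp(E)$. In the last four rules, $B$ is the body of the clause for
$p$. This clause must be inductive for $\IL$ and co-inductive for $\CIR$.
\caption{The rules of \G}
\label{fig:rules}
\end{figure}

A sequent $\Sigma:\Gamma\vdash C$ consists of a signature, a finite
multiset of formulas over it, and one more formula over it. The rules are
those of Figure~\ref{fig:rules}. In $\IL$ and $\CIR$, the term $S$ is an
{\em invariant} for $p$, by which we mean any closed term of the type of
$p$ that has no nominal constants. An invariant may mention predicates of
any level, including $p$. Derivations are well-founded trees, which may
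branch infinitely at $\Lr\unrhd$.

\section{Instantiations and Worlds}
\label{sec:worlds}

\subsection{Substitutions that carry a renaming}

\begin{defn}
An {\em instantiation} $f:\Sigma\to\Sigma'$ is a type-preserving map that
sends the variables of $\Sigma$ to terms over $\Sigma'$, and sends
nominal constants injectively to nominal constants that occur in none of
these terms. For $t$ over $\Sigma$, we write $tf$ for the result of
making all these replacements simultaneously, without capturing bound
variables.
\end{defn}

An inclusion $\Sigma\subseteq\Sigma'$ is an instantiation that fixes the
nominal constants, and a permutation is one that fixes the variables. If
$f:\Sigma\to\Sigma'$ and $g:\Sigma'\to\Sigma''$ are instantiations, then
so is $fg$, given by $t(fg)=(tf)g$. To see this, let $c$ be a nominal
constant and let $x\in\Sigma$. Since $cf$ does not occur in $xf$, and $g$
introduces $cfg$ only as the image of $cf$, the constant $cfg$ does not
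occur in $xfg$.

We use the following without comment. Instantiations commute with the
connectives and quantifiers, and they leave bodies and invariants
unchanged. Moreover $(E[t/x])f=(Ef)[tf/x]$, and $a\notin\supp(E)$ implies
$af\notin\supp(Ef)$.

\begin{lemma}\label{lem:inst}
Instantiations have the following properties.
\begin{enumerate}
\item Suppose that terms over $\Sigma'$ are assigned to the variables of
  $\Sigma$, and that finitely many nominal constants are mapped
  injectively to ones not occurring in these terms, all with types
  preserved. Then this assignment extends to an instantiation.
\item If $A\approx A'$, and $f$ and $g$ agree on the free variables of
  $A$, then $Af\approx A'g$.
\item Let $A$ be over $\Sigma$. Then $A\cas\theta=Af$ for some
  $f:\Sigma\to\Sigma\theta$ that agrees with $\theta$ on $\Sigma$, and
  $A\cas\theta\approx Ag$ for every $g$ that agrees with $\theta$ on
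  $\Sigma$.
\item If $s\unrhd t$ holds, then so does $(s\unrhd t)f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only finitely many nominal constants have to be avoided, and removing
them from an infinite set does not change its cardinality.

(2) If $A'=A\rho$, we may replace $g$ by $\rho g$, so assume $A'=A$. Let
$K$ be the set of nominal constants in the terms $xf=xg$, for $x$ free in
$A$. Neither $f$ nor $g$ sends a nominal constant into $K$. Fixing $K$
and sending $cf$ to $cg$ for $c\in\supp(A)$ is therefore a finite
type-preserving injection. It extends to a permutation $\pi$, and
$Af\pi=Ag$.

(3) If $A\cas\theta=(A\pi)[\theta]$, apply (1) to $\theta$ on $\Sigma$
and $\pi$ on $\supp(A)$. The second claim then follows from (2).

(4) Let $s=\lambda\vec c.t$. The constants $\vec cf$ are distinct and
arise in $tf$ only as images of $\vec c$. Hence
$sf=\lambda(\vec cf).(tf)$.
\end{proof}

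\subsection{Worlds and absorbed formulas}

A {\em world} $w=(\Sigma_w:\Gamma_w)$ is the left-hand side of a sequent.
Terms and formulas considered at $w$ are always over $\Sigma_w$. We write
$(w,A)$ for $w$ with $A$ added to $\Gamma_w$, and $w\cf C$ if the sequent
$\Sigma_w:\Gamma_w\vdash C$ has a cut-free derivation.

\begin{defn}
An {\em arrow} $f:w\to v$ is an instantiation $f:\Sigma_w\to\Sigma_v$
such that, for each $A\in\Gamma_w$, the formula $Af$ is
$\approx$-equivalent to a member of $\Gamma_v$.
\end{defn}

Arrows compose, by Lemma~\ref{lem:inst}(2). Adding variables or
hypotheses to a world gives an inclusion arrow. Every permutation is an
arrow $w\to w$, so a property that is preserved along arrows is invariant
under $\approx$.

The next definition says that $A$ is available as a hypothesis, whether
or not it is a member of $\Gamma_w$.

\begin{defn}
A world $w$ {\em absorbs} $A$ if for every $f:w\to v$ there is an
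$A'\approx Af$ such that, for all $D$, $(v,A')\cf D$ implies $v\cf D$.
\end{defn}

\begin{lemma}\label{lem:abs}
Every world $w$ absorbs the members of $\Gamma_w$. Further, if $w$
absorbs $A$, then
\begin{enumerate}
\item $v$ absorbs $Af$ for every $f:w\to v$;
\item $w\cf A$;
\item $w$ absorbs every $C$ such that $(v,Cf)\cf D$ implies
  $(v,Af)\cf D$ for all $f:w\to v$ and all $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $A\in\Gamma_w$, choose $A'$ in $\Gamma_v$ and use $\cL$. Part (1)
holds because arrows compose. For (2), take $f$ to be the identity and
note that $(w,A')\cf A$ by $\id$. For (3), let $f:w\to v$ and let
$A'=Af\pi$ be as in the definition. Since $f\pi$ is also an arrow
$w\to v$, from $(v,Cf\pi)\cf D$ we get $(v,A')\cf D$ and hence $v\cf D$.
Thus $Cf\pi$ is the formula required.
\end{proof}

\section{A Forcing Relation}
\label{sec:forcing}

\subsection{Satisfaction and forcing}

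An {\em interpretation} $I$ assigns to each predicate $p$ a set $I_p$ of
pairs $(w,\vec t)$, where $w$ is a world and $\vec t$ is a list of
arguments for $p$ over $\Sigma_w$. No closure condition is placed on
these sets.

\begin{defn}\label{def:force}
Given $I$, we define $w\models A$ ($w$ {\em satisfies} $A$) and
$w\Vdash A$ ($w$ {\em forces} $A$) by recursion on the size of $A$. Every
world satisfies $\top$, none satisfies $\bot$, and
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
w\models p\,\vec t & (w,\vec t)\in I_p\\
w\models s\unrhd t & s\unrhd t\text{ holds}\\
w\models A_1\land A_2 & w\Vdash A_1\text{ and }w\Vdash A_2\\
w\models A_1\lor A_2 & w\Vdash A_1\text{ or }w\Vdash A_2\\
w\models A_1\supset A_2 & w\Vdash A_1\text{ implies }w\Vdash A_2\\
w\models\forall x.E & w\Vdash E[t/x]\text{ for every $t$ over }\Sigma_w\\
w\models\exists x.E & w\Vdash E[t/x]\text{ for some $t$ over }\Sigma_w\\
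w\models\nabla x.E & w\Vdash E[a/x]\text{ for some nominal constant }
  a\notin\supp(E).
\end{array}
\]
Say that $A$ {\em yields} $D$ at $w$ if $v\cf Df$ for every $f:w\to v$
with $v\models Af$. Then
\[
w\Vdash A\quad\text{iff}\quad
\text{for every $f:w\to v$ and every $D$ that $Af$ yields at $v$, }
v\cf D.
\]
\end{defn}

Informally, $A$ is forced when it may be treated as satisfied for the
purpose of building any cut-free proof. The recursion is well founded
because $Af$ has the same size as $A$; the formula $D$ enters only
through $\cf$. We write $\models_I$ and $\Vdash_I$ when the
interpretation has to be named. By the form of the definition, these
relations depend only on the sets $I_p$ for those $p$ that occur in $A$.

\begin{lemma}\label{lem:force}
Let $I$ and $J$ be interpretations, and let $f$ range over the arrows
$f:w\to v$ out of a world $w$.
\begin{enumerate}
\item If $w\Vdash_I A$, then $v\Vdash_I Af$ for all $f$. In particular,
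  forcing is invariant under $\approx$.
\item If $v\models_I Af$ for all $f$, then $w\Vdash_I A$.
\item If $w\Vdash_I A$, and $v\models_I Af$ implies $v\Vdash_J Cf$ for
  all $f$, then $w\Vdash_J C$.
\item If $w\Vdash_I A$, and $v\models_I Af$ implies $v\models_J Cf$ for
  all $f$, then $w\Vdash_J C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because arrows compose. For (2), if $Af$ yields $D$ at $v$
and $v\models_I Af$, then the identity arrow gives $v\cf D$.

For (3) and (4), let $Cf$ yield $D$ at $v$ under $J$. As $w\Vdash_I A$,
it is enough to show that $Af$ yields $D$ at $v$ under $I$. So let
$g:v\to u$ with $u\models_I Afg$; we need $u\cf Dg$. In (4) we have
$u\models_J Cfg$, which gives this directly. In (3) we have
$u\Vdash_J Cfg$, which gives it because $Cfg$ yields $Dg$ at $u$ under
$J$.
\end{proof}

The formulas $E[a/x]$ with $a\notin\supp(E)$ are all
$\approx$-equivalent. By (1), we may therefore read ``some'' as ``every''
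in the clause for $\nabla$.

\subsection{Forcing and cut-free provability}

For each predicate $p$, let
\[
L_p=\{(w,\vec t)\mid w\text{ absorbs }p\,\vec t\,\},\qquad
U_p=\{(w,\vec t)\mid w\cf p\,\vec t\,\}.
\]
By Lemma~\ref{lem:abs}(2), $L_p\subseteq U_p$. We call $I$ {\em adequate}
if $L_p\subseteq I_p\subseteq U_p$ for all $p$. These two inclusions
extend from atoms to all formulas.

\begin{lemma}\label{lem:adequate}
Under an adequate interpretation, for all $w$ and $A$,
\begin{enumerate}
\item if $w$ absorbs $A$, then $w\Vdash A$;
\item if $w\Vdash A$, then $w\cf A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts together by induction on the size of $A$.

\parag{Part (1), for $\top$, $p\,\vec t$, $\land$, $\forall$, $\nabla$
and $\supset$.} By Lemmas~\ref{lem:abs}(1) and~\ref{lem:force}(2), it is
enough to show that if $w$ absorbs such an $A$ then $w\models A$. This is
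trivial for $\top$ and follows from adequacy for $p\,\vec t$.

If $A$ is $A_1\land A_2$, $\forall x.E$ or $\nabla x.E$, apply
Lemma~\ref{lem:abs}(3) with the left rule for $A$. It shows that $w$
absorbs, respectively, both $A_i$, every $E[t/x]$, or $E[a/x]$ for
$a\notin\supp(E)$. These formulas are forced by the induction hypothesis.

If $A$ is $A_1\supset A_2$, suppose $w\Vdash A_1$. For every $f:w\to v$
we have $v\Vdash A_1f$, and so $v\cf A_1f$ by the induction hypothesis.
Lemma~\ref{lem:abs}(3) with $\Lr\supset$ now shows that $w$ absorbs
$A_2$. Hence $w\Vdash A_2$ by the induction hypothesis.

\parag{Part (1), for $\bot$, $\lor$, $\exists$ and $\unrhd$.} By
Lemma~\ref{lem:abs}(1), it is enough to show that if $w$ absorbs such an
$A$ and $A$ yields $D$ at $w$, then $w\cf D$. Absorption provides an
$A'\approx A$ for which it suffices to derive $(w,A')\cf D$. Satisfaction
of formulas of these four forms is invariant under $\approx$, by
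Lemmas~\ref{lem:force}(1) and~\ref{lem:inst}(4). Since $A'f\approx Af$
for all $f$, the formula $A'$ also yields $D$ at $w$. We apply the left
rule for $A'$ and check its premises. There are none for $\bot$.

For $\lor$ and $\exists$, each premise has the form $v\vdash D$, where
$v$ is $(w,A_i)$ or $(\Sigma_w,h:\Gamma_w,E[h\,\vec c/x])$. The world $v$
absorbs its new hypothesis, and so forces it by the induction hypothesis.
Thus $v\models A'$, and the inclusion $w\to v$ gives $v\cf D$.

For $\unrhd$, let $\theta$ be a solution to $A'$ and let
$v=(\Sigma_w\theta:\Gamma_w\cas\theta)$. By Lemma~\ref{lem:inst}(3),
there is an $f$ that agrees with $\theta$ on $\Sigma_w$ and has
$Df=D\cas\theta$. By the same lemma, $f$ is an arrow $w\to v$ and
$A'f\approx A'\cas\theta$. Thus $v\models A'f$, and so
$v\cf D\cas\theta$.

\parag{Part (2), for $\supset$ and $\forall$.} Let
$w\Vdash A_1\supset A_2$ and put $v=(w,A_1)$. Then $v$ forces
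$A_1\supset A_2$, and it forces $A_1$ by the induction hypothesis. If
$g:v\to u$ and $u\models(A_1\supset A_2)g$, then $u\Vdash A_2g$, because
$u\Vdash A_1g$. So $v\Vdash A_2$ by Lemma~\ref{lem:force}(3). We conclude
by the induction hypothesis and $\Rr\supset$.

Similarly, let $w\Vdash\forall x.E$ and put $v=(\Sigma_w,h:\Gamma_w)$.
Then $v\Vdash\forall x.E$, and $u\models(\forall x.E)g$ implies
$u\Vdash(E[h\,\vec c/x])g$ for every $g:v\to u$. So
$v\Vdash E[h\,\vec c/x]$ by Lemma~\ref{lem:force}(3). We conclude by the
induction hypothesis and $\Rr\forall$.

\parag{Part (2), for the other forms.} Here $v\models Af$ implies
$v\cf Af$ for every $f:w\to v$. This is vacuous for $\bot$ and follows
from adequacy for $p\,\vec t$. In the remaining cases it follows from the
right rule for $Af$, whose premises, if any, are supplied by the
induction hypothesis. So $A$ yields $A$ at $w$, and $w\Vdash A$ gives
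$w\cf A$.
\end{proof}

\section{Interpreting Definitions}
\label{sec:definitions}

We now choose an adequate interpretation that respects the clauses. The
first step is to show that bodies act monotonically.

\begin{lemma}\label{lem:mono}
Let $B$ be the body of the clause for $p$, let $S$ and $T$ be invariants
for $p$, and let $I$ and $J$ agree on the predicates in $B$. If
$w\Vdash_I S\,\vec t$ implies $w\Vdash_J T\,\vec t$ for all $w$ and
$\vec t$, then $w\Vdash_I B\,S\,\vec t$ implies $w\Vdash_J B\,T\,\vec t$
for all $w$ and $\vec t$.
\end{lemma}
\begin{proof}
Consider the formulas $F$ whose predicates are $p$ or occur in $B$, and
in which $p$ does not occur in the antecedent of an implication. By (S1),
these include $B\,p\,\vec t$. Write $F^S$ for $F$ with $S$ in place of
$p$, and note that $F^Sf=(Ff)^S$. We show by induction on the size of $F$
that $w\Vdash_I F^S$ implies $w\Vdash_J F^T$.

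If $p$ does not occur in $F$, the two statements are equivalent. If $F$
is $p\,\vec t$, the claim is our assumption. Otherwise $F$ is compound,
and by Lemma~\ref{lem:force}(4) it is enough to show that
$v\models_I(Ff)^S$ implies $v\models_J(Ff)^T$ for every $f:w\to v$. This
follows by applying the induction hypothesis in the relevant clause of
Definition~\ref{def:force}. For $\supset$, we use the fact that the
antecedent does not contain $p$. For $\nabla$, we use a constant outside
$\supp(Ff)$ on both sides.
\end{proof}

The sets $X$ with $L_p\subseteq X\subseteq U_p$ form a complete lattice
$[L_p,U_p]$ under inclusion. By the Knaster--Tarski theorem
\cite{tarski55}, a monotone map $\Phi$ from a complete lattice to itself
has a least fixed point, which lies below every $X$ with $\Phi(X)\le X$.
It also has a greatest fixed point, which lies above every $X$ with
$X\le\Phi(X)$.

Let $p$ be defined with body $B$. Writing $I[X]$ for $I$ with $I_p$
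replaced by $X$, put
\[
\Phi^I_p(X)=\{(w,\vec t)\mid w\Vdash_{I[X]}B\,p\,\vec t\,\}.
\]

\begin{lemma}\label{lem:model}
If $I$ is adequate, then $\Phi^I_p$ is a monotone map from $[L_p,U_p]$ to
itself. Moreover, there is an adequate interpretation $M$ such that, for
each defined $p$, the set $M_p$ is the greatest fixed point of $\Phi^M_p$
in $[L_p,U_p]$ if $p$ is co-inductive, and the least one otherwise.
\end{lemma}
\begin{proof}
Let $X\in[L_p,U_p]$. Then $I[X]$ is adequate, so Lemma~\ref{lem:adequate}
applies to it. If $w$ absorbs $p\,\vec t$, then it absorbs $B\,p\,\vec t$
by Lemma~\ref{lem:abs}(3) and $\defL$, and so it forces $B\,p\,\vec t$.
If $w$ forces $B\,p\,\vec t$, then $w\cf B\,p\,\vec t$, and so
$w\cf p\,\vec t$ by $\defR$. Thus
$L_p\subseteq\Phi^I_p(X)\subseteq U_p$.

If $X\subseteq Y$, then $w\Vdash_{I[X]}p\,\vec t$ implies
$w\Vdash_{I[Y]}p\,\vec t$ by Lemma~\ref{lem:force}(4). Monotonicity now
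follows from Lemma~\ref{lem:mono} with $S=T=p$.

To obtain $M$, start with $I_p=L_p$ for all $p$. Go through the defined
predicates in order of level, each time replacing $I_p$ by the required
fixed point of $\Phi^I_p$. Every step preserves adequacy. By (S2), the
map $\Phi^I_p$ is not affected by this step or by any later one.
\end{proof}

From now on, $\models$ and $\Vdash$ without subscripts refer to $M$, and
$\Phi_p$ means $\Phi^M_p$. Since $M_p=\Phi_p(M_p)$, defined atoms have a
truth condition of the same kind as the connectives:
\begin{equation}\label{eq:unfold}
w\models p\,\vec t\quad\text{iff}\quad w\Vdash B\,p\,\vec t.
\end{equation}

\begin{defn}
A sequent $\Sigma:\Gamma\vdash C$ is {\em valid} if, for every world $w$
and every instantiation $f:\Sigma\to\Sigma_w$, $w\Vdash\Gamma f$ implies
$w\Vdash Cf$. Here $w\Vdash\Gamma f$ means that $w\Vdash Af$ for all
$A\in\Gamma$.
\end{defn}

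\begin{lemma}\label{lem:complete}
Every valid sequent has a cut-free derivation.
\end{lemma}
\begin{proof}
Let $\Sigma:\Gamma\vdash C$ be valid. The world $w=(\Sigma:\Gamma)$
absorbs the members of $\Gamma$, and so forces them by
Lemma~\ref{lem:adequate}(1). Validity with the identity instantiation
gives $w\Vdash C$. Hence $w\cf C$ by Lemma~\ref{lem:adequate}(2).
\end{proof}

The interpretation $M$ was fixed without reference to any invariant. It
nevertheless supports induction and co-induction with all of them.

\begin{lemma}\label{lem:ind}
Let $p$ be defined with body $B$, and let $S$ be an invariant for $p$.
\begin{enumerate}
\item If $p$ is inductive and $\vec x:B\,S\,\vec x\vdash S\,\vec x$ is
  valid, then $w\models p\,\vec t$ implies $w\Vdash S\,\vec t$.
\item If $p$ is co-inductive and $\vec x:S\,\vec x\vdash B\,S\,\vec x$ is
  valid, then $w\Vdash S\,\vec t$ implies $w\models p\,\vec t$.
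\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\{(w,\vec t)\mid w\Vdash S\,\vec t\,\}$. In each part, the valid
sequent has a cut-free derivation by Lemma~\ref{lem:complete}. Its
validity can also be used at any arguments $\vec t$, since by
Lemma~\ref{lem:inst}(1) some instantiation sends $\vec x$ to $\vec t$.

(1) Put $X=M_p\cap Z$. If $w$ absorbs $p\,\vec t$, then it absorbs
$S\,\vec t$ by Lemma~\ref{lem:abs}(3) and $\IL$, and so it forces
$S\,\vec t$. Thus $L_p\subseteq Z$, and $X\in[L_p,U_p]$.

Since $X\subseteq Z$, Lemma~\ref{lem:force}(3) shows that
$w\Vdash_{M[X]}p\,\vec t$ implies $w\Vdash S\,\vec t$. By
Lemma~\ref{lem:mono} and validity,
\[
w\Vdash_{M[X]}B\,p\,\vec t\ \Longrightarrow\
w\Vdash B\,S\,\vec t\ \Longrightarrow\ w\Vdash S\,\vec t.
\]
So $\Phi_p(X)\subseteq Z$. Also $\Phi_p(X)\subseteq\Phi_p(M_p)=M_p$.
Hence $\Phi_p(X)\subseteq X$, and since $M_p$ is the least fixed point,
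$M_p\subseteq X\subseteq Z$.

(2) Put $X=M_p\cup Z$. If $w\Vdash S\,\vec t$, then $w\cf S\,\vec t$, and
so $w\cf p\,\vec t$ by $\CIR$. Thus $Z\subseteq U_p$, and
$X\in[L_p,U_p]$.

Since $Z\subseteq X$, parts (1) and (2) of Lemma~\ref{lem:force} show
that $w\Vdash S\,\vec t$ implies $w\Vdash_{M[X]}p\,\vec t$. By validity
and Lemma~\ref{lem:mono},
\[
w\Vdash S\,\vec t\ \Longrightarrow\ w\Vdash B\,S\,\vec t\
\Longrightarrow\ w\Vdash_{M[X]}B\,p\,\vec t.
\]
So $Z\subseteq\Phi_p(X)$. Also $M_p=\Phi_p(M_p)\subseteq\Phi_p(X)$. Hence
$X\subseteq\Phi_p(X)$, and since $M_p$ is the greatest fixed point,
$Z\subseteq X\subseteq M_p$.
\end{proof}

\section{Cut-Elimination}
\label{sec:cut}

It remains to check the rules of Figure~\ref{fig:rules} against $M$.

\begin{lemma}\label{lem:sound}
Every sequent that is derivable in \G\ is valid.
\end{lemma}
\begin{proof}
By induction on derivations, it is enough to show that each rule
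preserves validity. For $\cut$ and $\cL$ this is immediate. For $\id$ it
follows from Lemmas~\ref{lem:inst}(2) and~\ref{lem:force}(1).

For the other rules, we may replace forcing of the principal formula by
satisfaction. More precisely, let $w$ and $f:\Sigma\to\Sigma_w$ range
over all pairs with $w\Vdash\Gamma f$. If $(w,f)$ is such a pair and
$g:w\to v$, then $(v,fg)$ is another, by Lemma~\ref{lem:force}(1). Parts
(2) and (3) of that lemma therefore give the following.
\begin{itemize}
\item $\Sigma:\Gamma\vdash A$ is valid if $w\models Af$ for all these
  pairs.
\item $\Sigma:\Gamma,A\vdash C$ is valid if $w\models Af$ implies
  $w\Vdash Cf$ for all these pairs.
\end{itemize}
We use the first statement for right rules and the second for left rules.
Fix $w$ and $f$ with $w\Vdash\Gamma f$.

\parag{Rules that keep the signature.} For the propositional rules and
for $\Lr\forall$, $\Rr\exists$, $\Lr\nabla$ and $\Rr\nabla$, use the
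premises at the same $w$ and $f$. The claim is then read off from the
clause for the principal formula in Definition~\ref{def:force}, with $tf$
or $af$ as the instance of a quantifier. For example, in $\Lr\supset$ the
first premise gives $w\Vdash A_1f$, satisfaction of the implication gives
$w\Vdash A_2f$, and the second premise gives $w\Vdash Cf$. The rule
$\Rr\unrhd$ is covered by Lemma~\ref{lem:inst}(4), and $\defL$ and
$\defR$ by (\ref{eq:unfold}).

\parag{The rules $\IL$ and $\CIR$.} In $\IL$, if
$w\models(p\,\vec t)f$, then $w\Vdash(S\,\vec t)f$ by the left premise
and Lemma~\ref{lem:ind}(1). The right premise then gives $w\Vdash Cf$. In
$\CIR$, the left premise gives $w\Vdash(S\,\vec t)f$. So
$w\models(p\,\vec t)f$ by the right premise and Lemma~\ref{lem:ind}(2).

\parag{The rules $\Rr\forall$ and $\Lr\exists$.} Let $t$ be a term over
$\Sigma_w$ of the type of $x$. The constants $\vec cf$ occur neither in
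the values of $f$ on $\Sigma$ nor in $\lambda(\vec cf).t$. By
Lemma~\ref{lem:inst}(1), there is then an instantiation
$g:(\Sigma,h)\to\Sigma_w$ that agrees with $f$ on $\Sigma$ and on
$\vec c$, and sends $h$ to $\lambda(\vec cf).t$. We have
\[
(E[h\,\vec c/x])g=(Ef)[t/x],\qquad\text{and}\qquad
Ag\approx Af\ \text{ for every $A$ over }\Sigma.
\]
In particular $w\Vdash\Gamma g$. For $\Rr\forall$, the premise at $g$
gives $w\Vdash(Ef)[t/x]$, and $t$ was arbitrary. For $\Lr\exists$, take
$t$ to be a witness for $w\models(\exists x.E)f$. The premise at $g$
gives $w\Vdash Cg$, and hence $w\Vdash Cf$.

\parag{The rule $\Lr\unrhd$.} Suppose that $(s\unrhd t)f$ holds. Let
$\theta$ be the substitution that agrees with $f$ on $\Sigma$ and fixes
all other variables. By Lemma~\ref{lem:inst}(3), $A\cas\theta\approx Af$
for every $A$ over $\Sigma$. So $\theta$ is a solution to $s\unrhd t$,
and $w$ forces the members of $\Gamma\cas\theta$. Since
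$\Sigma\theta\subseteq\Sigma_w$, we may use the premise for $\theta$ with
the inclusion as instantiation. This gives $w\Vdash C\cas\theta$, and
hence $w\Vdash Cf$.
\end{proof}

\begin{theorem}\label{th:cut}
Every sequent that is derivable in \G\ has a derivation in \G\ that does
not use $\cut$.
\end{theorem}
\begin{proof}
The sequent is valid by Lemma~\ref{lem:sound}, so
Lemma~\ref{lem:complete} applies.
\end{proof}

\begin{cor}
The logic \G\ is consistent.
\end{cor}
\begin{proof}
Only $\cut$ can have $\cdot:\cdot\vdash\bot$ as its conclusion.
\end{proof}

The admissibility of weakening, renaming and substitution is a
prerequisite for the syntactic proof. Here it comes out as a consequence,
although without bounds on heights.

\begin{cor}
If $\Sigma_w:\Gamma_w\vdash C$ is derivable and $f:w\to v$ is an arrow,
then $v\cf Cf$.
\end{cor}
\begin{proof}
The world $v$ forces the members of $\Gamma_v$, and hence those of
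$\Gamma_wf$. So $v\Vdash Cf$ by Lemma~\ref{lem:sound}, and $v\cf Cf$ by
Lemma~\ref{lem:adequate}(2).
\end{proof}

\section{Related Work}
\label{sec:related}

We discuss first the proofs that proceed by reduction, and then the
semantic ones, to which ours belongs.

\subsection{Proofs by reduction}

Theorem~\ref{th:cut} is the cut-elimination theorem of Gacek, Miller and
Nadathur \cite{gacek11}, and theirs is the only earlier proof for all of
\G\ that we know. Written out in full, it consists of their lemmas on
derivations together with an adaptation of the argument for Linc$^-$
\cite{tiu08,tiu12}. In the form given in \cite{tiu12}, that argument
involves a multicut rule, predicate parameters, a reduction for each way
in which rules can meet at a cut, and notions of normalizability and
parametric reducibility for derivations. None of these is used above. The
reduction method does give additional information, namely that a
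particular procedure for removing cuts terminates. That is not part of
the statement of the theorem, and we do not prove it.

Baelde \cite{baelde12} and Baelde and Nadathur \cite{baelde12lics} prove
normalization for fixed-point logics without $\nabla$. They interpret
inductive and co-inductive predicates by applying the Knaster--Tarski
theorem in a lattice of reducibility candidates.
Section~\ref{sec:definitions} follows this idea, but replaces the
candidates, which are sets of proofs closed under conditions involving
reduction, by arbitrary sets between $L_p$ and $U_p$.

Guermond \cite{guermond26} proves consistency for a logic with $\nabla$
and induction by reducing cuts in a ground version of it. That logic has
no co-induction or nominal abstraction. It admits weakly stratified
definitions, which lie outside \G\ and are not covered here.

\subsection{Semantic proofs}

The plan of placing the meaning of a formula between its use as a
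hypothesis and its cut-free provability is that of Maehara
\cite{maehara91} and Okada \cite{okada02}; Terui \cite{terui18} gives an
algebraic account. Lemma~\ref{lem:adequate} is our version of their main
lemma. Its two parts also correspond to reflection and reification in
normalization by evaluation \cite{berger91}.

The closest precursor of Section~\ref{sec:forcing} is the work of Ilik
\cite{ilik13} on minimal predicate logic. The definition of forcing from
a stronger relation by quantifying over conclusions is his, and parts (2)
and (3) of Lemma~\ref{lem:force} are the analogues of his monadic
operations. We replace his preorder of contexts by arrows that
instantiate variables and rename constants, which is what accommodates
$\nabla$ and $\unrhd$. We also drop the requirement that the stronger
relation be monotone. This removes the need for a weakening lemma and
allows predicates to denote arbitrary sets.

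For logics with fixed points, Brotherston and Simpson
\cite{brotherston11} obtain cut-elimination semantically for classical
first-order logic with inductive definitions. The closest results
covering both least and greatest fixed points are the phase-semantic
proofs of De, Jafarrahmani and Saurin \cite{de22} and of Suzuki, Grellois
and Sano \cite{suzuki26}. Both concern propositional linear logics, so
that equality, eigenvariables and names do not arise. The former combines
phase semantics with reducibility candidates, and the latter, which
refines it, relies on inversion and functoriality lemmas for derivations.
Our argument has no such preliminaries. It does make essential use of the
fact that \G\ can unfold a definition on both sides of a sequent, since
this is what keeps $\Phi_p$ within $[L_p,U_p]$.

\end{document}
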